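\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\bR{\mathbb R}
\def\bC{\mathbb C}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\Ad{\operatorname{Ad}}
\def\Rep{\operatorname{Re}}

\begin{document}
\title[Composition and inversion on homogeneous groups]
{Composition and inversion of pseudo-differential operators on homogeneous Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 35S05; Secondary 43A80}
\keywords{Pseudo-differential operators, homogeneous Lie groups, spectral invariance}

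\begin{abstract}
Fischer and Ruzhansky showed that the operators of type $(\rho,\delta)$ on a graded Lie group form an algebra. We characterise these operators by commutators and obtain the composition theorem on every homogeneous Lie group, for $0\le\delta\le\rho\le1$, $\delta<1$. We then prove that the algebra of operators of order zero is closed under inversion on $L^2$ if and only if $\rho=1$ or the group is abelian. We also show that the sharp G{\aa}rding inequality fails for a non-negative symbol of type $(1,0)$ on a stratified group of dimension four.
\end{abstract}
\maketitle

\section{Introduction}

The H\"ormander calculus on $\bR^n$ owes much to two closure properties. A product of pseudo-differential operators is pseudo-differential, and so is the inverse of such an operator whenever it exists. Beals \cite{Be} derived the second property from a description of the calculus by commutators; see also \cite{Ue}. One would like to have both properties on nilpotent Lie groups with dilations, since these groups are the local models of subelliptic analysis.

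Calculi of classical operators on homogeneous groups were built by Taylor \cite{Ta} and by Christ, Geller, G{\l}owacki and Polin \cite{CGGP}. Fischer and Ruzhansky \cite{FR14} introduced classes $\Psi^m_{\rho,\delta}$ of general type on graded groups. Their main theorem, stated for $0\le\delta\le\rho\le1$, $\rho\neq0$, $\delta\ne1$, is that these classes form an algebra. The theory, including $L^2$-boundedness, is completed in the monograph \cite[Chapter 5]{FR16}. It rests on Rockland operators, and hence on the gradation. On general homogeneous groups, composition has been obtained for type $(1,0)$: by G{\l}owacki \cite{Gl07} for convolution operators, and by Cor\'e and Geller \cite{CoG} for variable coefficients, under a support condition.

Less is known about inverses. The best result we know of is due to G{\l}owacki \cite{Gl12} and follows work of Christ and Geller \cite{ChG} on homogeneous kernels. It says that the inverse of an $L^2$-invertible \emph{convolution} operator of order $0$ and type $(1,0)$ is of the same kind. The obstacle to the Euclidean argument is that, on a non-abelian group, commutation with an elliptic operator does not lower the order. The same obstacle appears in the sharp G{\aa}rding inequality. This inequality is listed among the results of \cite{FR14}, but its precise statement \cite{FR13} assumes that the symbol commutes with the spectral measure of a Rockland operator. The difficulty is discussed in \cite{CFR}, and lower bounds for elliptic symbols are proved in \cite{BFF}.

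Our results are as follows. Here $G$ is any homogeneous group, and
\begin{equation}\label{range}
0\le\delta\le\rho\le1,\qquad\delta<1.
\end{equation}
\begin{description}
\item[(A)] An operator belongs to $\Psi^m_{\rho,\delta}$ if and only if its iterated commutators, suitably twisted by the adjoint action, are bounded between the expected Sobolev spaces.
\item[(B)] The classes $\Psi^m_{\rho,\delta}$ form an algebra stable under adjoints, and products have the usual asymptotic expansion.
\item[(C)] If $T\in\Psi^m_{\rho,\delta}$ is invertible on the whole Sobolev scale, then $T^{-1}\in\Psi^{-m}_{\rho,\delta}$. If $\rho=1$, invertibility for a single Sobolev index is enough.
\item[(D)] The algebra $\Psi^0_{\rho,\delta}$ is inverse-closed among the bounded operators on $L^2(G)$ if and only if $\rho=1$ or $G$ is abelian.
\item[(E)] On the product of the Heisenberg group with $\bR$, there is a non-negative symbol in $S^1_{1,0}$ whose operator is not bounded below. Thus the commutation hypothesis of \cite{FR13} cannot be dropped.
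\end{description}

On graded groups our classes are those of \cite{FR14}, and there we claim only a new proof of (B). Results (A), (C) and (D) appear to be new even on the Heisenberg group; for compact groups, commutator characterisations are given in \cite{Fi}. The range \eqref{range} in (A) cannot be enlarged: already on $\bR^n$, the class $\Psi^0_{\rho,\delta}$ contains operators unbounded on $L^2$ when $\delta>\rho$ or $\delta=1$ \cite{Ho71,Ch}. We do not determine which groups satisfy the sharp G{\aa}rding inequality. In particular, the Heisenberg group itself is left open.

Several ingredients are borrowed. The dyadic families below are those of \cite{CoG}. The localisation in Lemma \ref{lem_scale} is in the spirit of the proof of the Calder\'on--Vaillancourt theorem in \cite{CM}. Deducing inverse-closedness from an equality of spectral radii is an idea of Hulanicki \cite{Hu72}. We obtain that equality by showing that the spectral radius is a bounded, log-convex function of the Sobolev index.

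Section \ref{sec_prelim} sets up Sobolev spaces without Rockland operators, and Section \ref{sec_classes} defines the operator classes. Results (A) and (B) are proved in Section \ref{sec_comp}, (C) and (D) in Section \ref{sec_inv}, and (E) in Section \ref{sec_garding}.

\medskip
{\it Convention:} The parameters $\rho,\delta$ always satisfy \eqref{range}. The notation $\|\cdot\|$ refers to the norm of $L^2(G)$ or of operators on it. Constants $C$ may change at each occurrence.

\section{Preliminaries}\label{sec_prelim}

\subsection{The group $G$}
We refer to \cite[Chapter 1]{FS} for this subsection. The group $G$ is connected and simply connected. Its Lie algebra has a basis $X_1,\dots,X_n$ with real weights $0<\upsilon_1\le\dots\le\upsilon_n$ such that $X_i\mapsto r^{\upsilon_i}X_i$ is an automorphism for each $r>0$. The graded case is that of integer weights. We use exponential coordinates, and write $r\cdot x$ for the dilations, $|x|$ for a homogeneous norm and $Q=\sum\upsilon_i$. Convolution is given by $f*\kappa(x)=\int f(y)\kappa(y^{-1}x)\,dy$.

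The $X_i$ are viewed as left-invariant vector fields. For a word $w=(i_1,\dots,i_p)$ we put $X^w=X_{i_1}\cdots X_{i_p}$, $|w|=p$ and $[w]=\sum_l\upsilon_{i_l}$. Multi-indices are identified with increasing words. Each $X^w$ is a linear combination of the $X^\alpha$ with $[\alpha]=[w]$.

The degree of a homogeneous polynomial $q$ is denoted by $[q]$. Let $q_\alpha$ be the polynomial of degree $[\alpha]$ with $X^\beta q_\alpha(0)=\delta_{\alpha\beta}$. Then $p(xz)=\sum_\alpha X^\alpha p(x)q_\alpha(z)$ for every polynomial $p$. For smooth $F$ with values in a Banach space, Taylor's inequality reads
\begin{equation}\label{taylor}
\Big\|F(xz)-\sum_{[\alpha]<M}q_\alpha(z)X^\alpha F(x)\Big\|\le C_M\sum_{\alpha\in I_M}|z|^{[\alpha]}\sup_G\|X^\alpha F\|,
\end{equation}
where $I_M$ is a finite set of multi-indices with $[\alpha]\ge M$. Finally we write
$$\Ad(z)X_i=\sum_k a_{ki}(z)X_k.$$
If $\upsilon_k\le\upsilon_i$ then $a_{ki}=\delta_{ki}$. Otherwise $a_{ki}$ is a homogeneous polynomial of degree $\upsilon_k-\upsilon_i$, possibly zero.

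\subsection{Dyadic families}
Let $\cS_0\subset\cS=\cS(G)$ consist of the functions all of whose moments vanish, and put $\varphi_{(t)}(x)=t^Q\varphi(t\cdot x)$. A \emph{dyadic family} is a sequence of operators
$$A_jf=f*(\varphi_j)_{(2^j)},\qquad j\ge0,$$
where $(\varphi_j)$ is bounded in $\cS$ and $\varphi_j\in\cS_0$ for $j\ge1$. The $A_j$ are uniformly bounded on $L^2$ and equicontinuous on $\cS$. If $(A_j)$ and $(A'_j)$ are dyadic families, so are $(A_j^*)$, $(A_jA_j')$, $(2^{-j\upsilon_i}X_iA_j)$ and $(2^{-j\upsilon_i}A_jX_i)$.

Every $\varphi\in\cS_0$ can be written as $\sum X_i\varphi_i$, with $\varphi_i\in\cS_0$ depending linearly and continuously on $\varphi$ \cite[Section 2]{CoG}. Iterating this and taking adjoints, we find for each $N$ dyadic families such that
\begin{equation}\label{factor}
A_j=\sum_{|w|=N}2^{-j[w]}X^wA_j^w=\sum_{|w|=N}2^{-j[w]}\tilde A_j^wX^w\qquad(j\ge1).
\end{equation}
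Hence, for $f\in\cS$, the sequence $A_jf$ decays in $\cS$ faster than any power of $2^{-j}$. Moreover, for any two dyadic families,
\begin{equation}\label{orth}
\|A_jA'_k\|\le C_N2^{-N|j-k|}\qquad\text{for all }N.
\end{equation}

Fix $\phi\in\cS$ whose Euclidean Fourier transform equals $1$ near $0$. Let $P_0$ have convolution kernel $\phi$, and let $P_j$, $j\ge1$, have kernel $\phi_{(2^j)}-\phi_{(2^{j-1})}$. This is a dyadic family with $\sum P_j=I$. In $I=\sum_{j,k}P_kP_j$, we apply \eqref{factor} to the factor with the larger index and move $X^w$ onto the other factor. For each $N$ this gives finitely many pairs of dyadic families $(A^\ell_k)$, $(\Gamma^\ell_j)$ with
\begin{equation}\label{repro}
I=\sum_\ell\sum_{j,k}c^\ell_{jk}A^\ell_k\Gamma^\ell_j,\qquad|c^\ell_{jk}|\le2^{-N|j-k|}.
\end{equation}
The series converges on $\cS$, and weakly on $\cS'$.

\subsection{Sobolev spaces}
For $s\in\bR$, take $N>|s|$ in \eqref{repro}. Let $L^2_s$ be the space of $f\in\cS'$ with
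$$\|f\|_s^2:=\sum_{\ell,j}4^{js}\|\Gamma^\ell_jf\|^2<\infty.$$

\begin{lemma}\label{lem_sob}
\begin{enumerate}
\item Up to equivalence, $\|\cdot\|_s$ does not depend on the formula \eqref{repro} chosen. The $L^2_s$ form a complex interpolation scale of Hilbert spaces in which $\cS$ is dense. The dual of $L^2_s$ is $L^2_{-s}$, we have $L^2_0=L^2$, and $L^2_s\subset L^\infty$ for $s>Q/2$.
\item Let $T:\cS\to\cS'$ be continuous, and assume that $\|A_jTA'_k\|\le C2^{km}\omega(j-k)$ for each pair of dyadic families, where $\sum_{d\in\mathbb Z}2^{sd}\omega(d)<\infty$. Then $T$ is bounded from $L^2_{s+m}$ to $L^2_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{orth}, \eqref{repro} and Young's inequality for sequences, every dyadic family satisfies
\begin{equation}\label{anasyn}
\sum_j4^{js}\|A_jf\|^2\le C\|f\|_s^2,\qquad\Big\|\sum_jA_jg_j\Big\|_s^2\le C\sum_j4^{js}\|g_j\|^2.
\end{equation}
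This gives the independence. Together with \eqref{repro}, it exhibits $L^2_s$ as a retract of a weighted space $\ell^2(L^2)$, by maps which are the same for all $|s|<N$. Completeness, density, duality and interpolation follow. By \eqref{orth} and duality, \eqref{anasyn} with $s=0$ also holds for the $L^2$-norm, so $L^2_0=L^2$. The embedding follows from $\|A_kg\|_\infty\le C2^{kQ/2}\|g\|$.

For (2), write $f=\sum_{\ell,k}A^\ell_kg^\ell_k$ with $g^\ell_k=\sum_jc^\ell_{jk}\Gamma^\ell_jf$, and use Young's inequality again.
\end{proof}

Let $\cO^m$ be the space of operators which are bounded from $L^2_{s+m}$ to $L^2_s$ for all $s$. By \eqref{orth} and Lemma \ref{lem_sob}, $\sum_j2^{jm}A_j\in\cO^m$ for every dyadic family, and $A_j$ has norm $O(2^{j(t-s)})$ from $L^2_s$ to $L^2_t$. Consequently $T\in\cO^m$ if and only if
\begin{equation}\label{blocks}
\|A_jTA'_k\|\le C_N2^{km}2^{-N|j-k|}
\end{equation}
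for all $N$ and all dyadic families. In particular $X_i=\sum_jX_iP_j\in\cO^{\upsilon_i}$. Thus $\cS$ consists of the $f$ with $pf\in L^2_s$ for all $s$ and all polynomials $p$.

Suppose that $G$ is graded and that $\cR$ is a positive Rockland operator of degree $\nu$. By Hulanicki's theorem \cite{Hu84}, $\psi(\cR)$ has a Schwartz kernel depending continuously on $\psi\in\cS(\bR)$. If $\psi$ vanishes near $0$, then $\psi(\cR)$ is divisible by every power of $\cR$, so the kernel lies in $\cS_0$. A smooth dyadic partition $I=\sum\psi_j(\cR)^2$ is therefore an instance of \eqref{repro}. Hence $\|f\|_s\asymp\|(I+\cR)^{s/\nu}f\|$, and we recover the spaces of \cite{FR14}.

\section{Kernels and operator classes}\label{sec_classes}

\subsection{Difference operators and commutators}
We write the Schwartz kernel of a continuous operator $T:\cS\to\cS'$ as $K(x,y)=\kappa_x(y^{-1}x)$. The operators $\Delta_qT$ and $\partial_iT$ are obtained by replacing $\kappa_x(z)$ with $q(z)\kappa_x(z)$ and with $X_{i,x}\kappa_x(z)$ respectively. The operations $\Delta_q$ and $\partial_i$ commute. We define $\partial^w$ like $X^w$, and we put $\Delta^\alpha=\Delta_{\tilde q_\alpha}$ with $\tilde q_\alpha(z)=q_\alpha(z^{-1})$.

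Expanding $q(y^{-1}x)$ shows that $\Delta_qT$ is a finite sum of operators $p_1Tp_2$ with $p_1,p_2$ polynomials. Conversely, for every polynomial $p$,
\begin{equation}\label{poly}
Tp=\sum_\alpha(X^\alpha p)\,\Delta^\alpha T,\qquad pT=\sum_\alpha(\Delta_{q_\alpha}T)\,(X^\alpha p).
\end{equation}
Differentiating $Tf(x)=\int\kappa_x(z)f(xz^{-1})\,dz$ gives
\begin{equation}\label{comm}
X_iT=\partial_iT+\sum_k(\Delta_{a_{ki}}T)X_k.
\end{equation}
So $\partial_iT$ is the commutator $[X_i,T]$, corrected by terms involving vector fields of higher weight.

Suppose that $x\mapsto\kappa_x\in\cS'$ is smooth. We then say that $T$ has \emph{frozen operators} $T_xf=f*\kappa_x$, and we have $Tf(x)=T_xf(x)$. This is the case if $T$ is continuous on $\cS$, since $\langle\kappa_x,g\rangle=T[g((\cdot)^{-1}x)](x)$. The symbol of $T$ is the group Fourier transform $\sigma(x,\pi)=\widehat{\kappa_x}(\pi)$, and we write $T=Op(\sigma)$. We denote by $T_1\circ T_2$ the operator whose frozen operators are $T_{1,x}T_{2,x}$; it corresponds to the product of the symbols. Note that
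\begin{equation}\label{freeze}
X_iT=X_i\circ T+\partial_iT,\qquad(TA)_x=T_xA\quad\text{if $A$ is left-invariant}.
\end{equation}

\subsection{The classes $\Psi^m_{\rho,\delta}$ and $\cA^m_{\rho,\delta}$}

\begin{definition}
An operator $T$ belongs to $\Psi^m_{\rho,\delta}$ if it has frozen operators and, for every homogeneous polynomial $q$ and every word $w$,
$$\{(\Delta_q\partial^wT)_x:x\in G\}\quad\text{is bounded in }\cO^{m-\rho[q]+\delta[w]}.$$
It belongs to $\cA^m_{\rho,\delta}$ if, for all $q$ and $w$,
$$\Delta_q\partial^wT\in\cO^{m-\rho[q]+\delta[w]}.$$
Both spaces carry the corresponding seminorms. We omit $\rho,\delta$ when no confusion can arise.
\end{definition}

On a graded group, the Plancherel theorem shows that $\Psi^m_{\rho,\delta}=Op(S^m_{\rho,\delta})$ is the class of \cite{FR14}. The parameter $\gamma$ used there is our Sobolev index.

The two classes have the same left-invariant elements. If $(A_j)$ is a dyadic family, so is $(2^{j[q]}\Delta_qA_j)$. Therefore
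\begin{equation}\label{examples}
\sum_j2^{jm}A_j\in\Psi^m_{1,0},\qquad\text{and }(2^{jm}A_j)_j\text{ is bounded in }\Psi^m_{1,0}.
\end{equation}
In particular $X_i\in\Psi^{\upsilon_i}_{1,0}$, and $(I+\cR)^{m/\nu}\in\Psi^m_{1,0}$ in the graded case. By \eqref{factor} with $N=1$, there are left-invariant $E_i\in\Psi^{-\upsilon_i}_{1,0}$ such that
\begin{equation}\label{resol}
I=P_0+\sum_iX_iE_i=P_0^*-\sum_iE_i^*X_i.
\end{equation}
Multiplication by a function $b$ with all $X^wb$ bounded also belongs to $\Psi^0_{1,0}$.

\subsection{Leibniz rules}

\begin{lemma}\label{lem_leibniz}
Let $T_1,T_2:\cS\to\cS'$ be continuous. Assume that $T_2$, or else $T_1^*$, is continuous on $\cS$. If $q(zz')=\sum_lq_{2,l}(z)q_{1,l}(z')$, then
\begin{align}
\Delta_q(T_1T_2)&=\sum_l(\Delta_{q_{1,l}}T_1)(\Delta_{q_{2,l}}T_2),\label{L1}\\
\partial_i(T_1T_2)&=(\partial_iT_1)T_2+\sum_k(\Delta_{a_{ki}}T_1)(\partial_kT_2).\label{L2}
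\end{align}
Moreover, for any $T$, with $q^*(z)=\overline{q(z^{-1})}$,
\begin{equation}\label{L3}
\Delta_q(T^*)=(\Delta_{q^*}T)^*,\qquad\partial_i(T^*)=\sum_k\Delta_{a_{ki}}\big((\partial_kT)^*\big).
\end{equation}
\end{lemma}
\begin{proof}
Both sides of \eqref{L1} are finite sums $\sum p_1T_1p_2T_2p_3$. Such a sum depends only on the polynomial $\sum p_1(x)p_2(u)p_3(y)$. So \eqref{L1} follows from $y^{-1}x=(y^{-1}u)(u^{-1}x)$.

Applying \eqref{comm} twice, we get
$$X_iT_1T_2=(\partial_iT_1)T_2+\sum_k(\Delta_{a_{ki}}T_1)\Big(\partial_kT_2+\sum_l(\Delta_{a_{lk}}T_2)X_l\Big).$$
Since $\Ad$ is a homomorphism, \eqref{L1} gives $\sum_k(\Delta_{a_{ki}}T_1)(\Delta_{a_{lk}}T_2)=\Delta_{a_{li}}(T_1T_2)$. Comparison with \eqref{comm} for $T_1T_2$ yields \eqref{L2}.

The first part of \eqref{L3} is clear. On $K(x,y)$, the operation $\partial_i$ acts as the vector field $X_{i,x}+\sum_ka_{ki}(y^{-1}x)X_{k,y}$. Let $\partial_i'$ be the same field with $x$ and $y$ exchanged. Then $\sum_ka_{ki}(y^{-1}x)\partial'_k=\partial_i$, because $\Ad(x^{-1}y)\Ad(y^{-1}x)=I$. This is the second part.
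\end{proof}

\begin{proposition}\label{prop_A}
The elements of $\cA^m$ are continuous on $\cS$ and on $\cS'$. Composition $\cA^{m_1}\times\cA^{m_2}\to\cA^{m_1+m_2}$ and the adjoint $\cA^m\to\cA^m$ are well defined and continuous.
\end{proposition}
\begin{proof}
Continuity on $\cS$ follows from the second identity in \eqref{poly}. By iterating \eqref{L2} and then using \eqref{L1}, we write $\Delta_q\partial^w(T_1T_2)$ as a linear combination of products
\begin{equation}\label{terms}
(\Delta_{q_1}\partial^{w_1}T_1)(\Delta_{q_2}\partial^{w_2}T_2),\qquad[q_1]+[q_2]-[q]=[w_1]+[w_2]-[w]=:d\ge0.
\end{equation}
Such a product has order $m_1+m_2-\rho[q]+\delta[w]-(\rho-\delta)d$, and $(\rho-\delta)d\geq0$.

Likewise, by \eqref{L3}, $\Delta_q\partial^w(T^*)$ is a combination of operators $(\Delta_{q_1}\partial^{w_1}T)^*$ with $[q_1]-[q]=[w_1]-[w]\ge0$. So $T^*\in\cA^m$, and $T$ extends to $\cS'$ by duality.
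\end{proof}

The frozen operators of an element of $\Psi^m$ lie in $\cA^m$, so \eqref{L1} applies to them. With the ordinary Leibniz rule in $x$, this shows that $\circ$ maps $\Psi^{m_1}\times\Psi^{m_2}$ continuously into $\Psi^{m_1+m_2}$.

\section{Commutators and composition}\label{sec_comp}

\subsection{The commutator characterisation}
Our first goal is the following statement.

\begin{theorem}\label{thm_main}
On every homogeneous group, $\Psi^m_{\rho,\delta}=\cA^m_{\rho,\delta}$, with the same topology. Consequently the operators in $\Psi^m_{\rho,\delta}$ are bounded from $L^2_{s+m}$ to $L^2_s$ for all $s$, and
$$\Psi^{m_1}_{\rho,\delta}\Psi^{m_2}_{\rho,\delta}\subset\Psi^{m_1+m_2}_{\rho,\delta},\qquad(\Psi^m_{\rho,\delta})^*=\Psi^m_{\rho,\delta},$$
both operations being continuous.
\end{theorem}

We have to compare an operator with its frozen operators, and we begin by doing so at a single scale $r>0$. Given a finite set of pairs $(\alpha,w)$, put
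$$|T|_r=\max r^{[w]-[\alpha]}\|\Delta^\alpha\partial^wT\|,\qquad|T|'_r=\max r^{[w]-[\alpha]}\sup_x\|(\Delta^\alpha\partial^wT)_x\|.$$

\begin{lemma}\label{lem_scale}
The finite set and $C$ can be chosen, depending only on $G$, so that for every $r>0$ and every $T$ having frozen operators,
$$\|T\|\le C|T|'_r,\qquad\sup_x\|T_x\|\le C|T|_r.$$
\end{lemma}
\begin{proof}
Conjugating by a dilation, we may assume $r=1$. For smooth $F$ we have
$$F(0)=\int_{[0,1]^n}\frac{\partial^n}{\partial u_1\cdots\partial u_n}\Big(F(u)\prod_i(u_i-1)\Big)du=\sum_w\int e_w(u)X^wF(u)\,du.$$
Here the sum is finite, and the $e_w$ are bounded and supported in a compact set $\Omega=\Omega^{-1}$. Applied to $u\mapsto\kappa_{xu}$, this gives
\begin{equation}\label{avg}
T_x=\sum_w\int e_w(x^{-1}g)\,(\partial^wT)_g\,dg.
\end{equation}
Fix a positive polynomial $p$ with $1/p\in L^2$, and let $p_g=p(g^{-1}\cdot)$. By the first identity in \eqref{poly}, any operator $S$ satisfies
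\begin{equation}\label{loc}
\|1_{g\Omega}Sf\|\le C\max_\alpha\|\Delta^\alpha S\|\,\|f/p_g\|,
\end{equation}
where $\alpha$ runs over the finite set on which $X^\alpha p\neq0$.

Let $f,h\in C_c^\infty$. We use $Tf(x)=T_xf(x)$, then \eqref{avg}, then \eqref{loc} with $S=(\partial^wT)_g$. This gives
$$|(Tf,h)|\le C|T|'_1\int\|f/p_g\|\,\|1_{g\Omega}h\|\,dg\le C|T|_1'\|f\|\,\|h\|,$$
by the Cauchy--Schwarz inequality and Fubini's theorem.

For the converse, let $L_gf=f(g^{-1}\cdot)$. Then $S_{gy}f(y)=(SL_gf)(gy)$ for any $S$ with frozen operators. We evaluate \eqref{avg} on $f$ at a point $y$ and replace $g$ by $gy$. Integration against $\overline{h(y)}$ gives
$$(T_xf,h)=\sum_w\int\big(e_w(x^{-1}\cdot)\,(\partial^wT)L_gf,\,L_gh\big)\,dg.$$
By \eqref{loc} with $S=\partial^wT$, the modulus of this is at most
\[C|T|_1\int\|(L_gf)/p_x\|\,\|1_{x\Omega}L_gh\|\,dg\le C|T|_1\|f\|\,\|h\|.\qedhere\]
\end{proof}

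\begin{proof}[Proof of Theorem \ref{thm_main}]
We treat the two inclusions together. Let $\cC$ stand for $\Psi$ or $\cA$. For $T\in\cC^m$, put $T^\sharp=T$ if $\cC=\Psi$, and $T^\sharp=T_x$ if $\cC=\cA$. We claim that $T^\sharp\in\cO^m$. All the bounds below are uniform in $x$ and involve finitely many seminorms of $T$. Applying the claim to $\Delta_q\partial^wT$ then proves that $\Psi^m=\cA^m$, and the rest is Proposition \ref{prop_A}.

{\it Step 1: $\|T^\sharp A_k\|\le C2^{km}$ for every dyadic family.}
By \eqref{L1} and \eqref{L2}, $\Delta^\alpha\partial^w(TA_k)$ is a combination of products $(\Delta_{q_1}\partial^wT)(\Delta_{q_2}A_k)$ with $[q_1]+[q_2]=[\alpha]$. The second factor has norm $O(2^{k(t-[q_2])})$ from $L^2$ to $L^2_t$, for any $t$. As $\rho\le1$, the product has norm $O(2^{k(m-\rho[\alpha]+\delta[w])})$ if $\cC=\cA$. If $\cC=\Psi$, its frozen operators obey this bound. Since $\delta\le\rho$, Lemma \ref{lem_scale} with $r=2^{-k\rho}$ gives the assertion.

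{\it Step 2: $T^\sharp$ is bounded from $L^2_{s+m}$ to $L^2_s$ for $s>0$.}
By \eqref{freeze}, we have $X_iT^\sharp=S^\sharp$ with $S\in\cC^{m+\upsilon_i}$. Indeed, take $S=X_i\circ T+\partial_iT$ if $\cC=\Psi$, and $S=X_iT-\partial_iT$ if $\cC=\cA$. Thus Step 1 gives $\|X^wT^\sharp A'_k\|\le C2^{k(m+[w])}$ for all $w$. By \eqref{factor},
$$\|A_jT^\sharp A'_k\|\le C_N2^{km}\min(1,2^{-N(j-k)})$$
for all $N$, and Lemma \ref{lem_sob}(2) applies.

{\it Step 3: all $s$.}
Let $\epsilon=(1-\delta)\upsilon_1>0$. By \eqref{resol} and \eqref{freeze},
$$T^\sharp=T_0^\sharp+\sum_iX_iT_i^\sharp,\qquad T_i\in\cC^{m-\upsilon_i},\quad T_0\in\cC^{m-\epsilon}.$$
If $\cC=\Psi$, we take $T_i=E_i\circ T$ and $T_0=P_0\circ T-\sum\partial_iT_i$. If $\cC=\cA$, we take $T_i=E_iT$ and $T_0=P_0T+\sum\partial_iT_i$. Hence, if the bound of Step 2 holds for all $m$ and all $s>s_0$, it holds for all $m$ and all $s>s_0-\epsilon$. Induction completes the proof.
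\end{proof}

\subsection{The asymptotic expansion}

\begin{theorem}
Let $T_1\in\Psi^{m_1}_{\rho,\delta}$, $T_2\in\Psi^{m_2}_{\rho,\delta}$ and $m=m_1+m_2$. For every $M>0$,
$$R_M(T_1,T_2):=T_1T_2-\sum_{[\alpha]<M}\Delta^\alpha T_1\circ\partial^\alpha T_2\ \in\ \Psi^{m-(\rho-\delta)M}_{\rho,\delta}.$$
\end{theorem}
\begin{proof}
The term of index $\alpha$ lies in $\Psi^{m-(\rho-\delta)[\alpha]}$. By Theorem \ref{thm_main}, $R_M$ is continuous from $\Psi^{m_1}\times\Psi^{m_2}$ to $\Psi^m$. So we may assume $\rho>\delta$. We first show that, given $L$, for all large $M$ and every dyadic family,
\begin{equation}\label{rough}
\sup_x\|R_M(T_1,T_2)_xA_k\|\le C2^{-kL}.
\end{equation}
The operator to be estimated is $\sum_jR^{jk}_x$, where $R^{jk}=R_M(T_1P_j,T_2A_k)$. By \eqref{examples} and the continuity of $R_M$ on $\Psi^{-N}\times\Psi^N$,
\begin{equation}\label{low}
\|R_x^{jk}\|\le C_N2^{j(m_1+N)+k(m_2-N)}\qquad\text{for all }N.
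\end{equation}
Let $\kappa_x$ be the kernel of $T_1P_j$. The Dirac mass belongs to $L^2_{-Q}$, so $\|q\kappa_x\|\le C2^{j(m_1+Q-\rho[q])}$. The Cauchy--Schwarz inequality, with a polynomial weight at scale $2^{-j\rho}$, then gives
$$\int|z|^d|\kappa_x(z)|\,dz\le C_d2^{j(m_1+Q-\rho d)}\qquad(d\ge0).$$
With $S=T_2A_k$ and $U_zf=f(\cdot\,z^{-1})$, we have
$$R^{jk}_x=\int\kappa_x(z)\,U_z\Big(S_{xz^{-1}}-\sum_{[\alpha]<M}q_\alpha(z^{-1})(\partial^\alpha S)_x\Big)dz.$$
Hence \eqref{taylor} yields
\begin{equation}\label{high}
\|R_x^{jk}\|\le C2^{j(m_1+Q)+km_2}\sum_{\alpha\in I_M}2^{(\delta k-\rho j)[\alpha]}.
\end{equation}
Fix $\theta$ with $\delta/\rho<\theta<1$. Summing \eqref{low} over $j\le\theta k$ and \eqref{high} over $j>\theta k$ proves \eqref{rough}.

By \eqref{L1}, $\Delta_qR_M(T_1,T_2)$ is a combination of terms $R_M(\Delta_{q_1}T_1,\Delta_{q_2}T_2)$, so it also satisfies \eqref{rough}. Put $F(x)=A_j(\Delta_qR_M)_xA'_k$. Then $\|F\|\le C2^{-kL}$, while $X^{w'}F$ satisfies \eqref{blocks} with order $m+\delta[w']$. We now use the Landau--Kolmogorov inequality
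$$\sup\|X^wF\|^2\le C\sup\|F\|\max_{|w'|\le2|w|}\sup\|X^{w'}F\|.$$
It shows that the operators $(\Delta_q\partial^wR_M)_x$ are bounded in $\cO^{(m-L)/2+\upsilon_n|w|}$.

So, for fixed $q$ and $w$, the order of $(\Delta_q\partial^wR_{M'})_x$ is as negative as we please when $M'$ is large. Since $R_M-R_{M'}\in\Psi^{m-(\rho-\delta)M}$ for $M'>M$, the theorem follows.
\end{proof}

\section{Inverses}\label{sec_inv}

\begin{theorem}\label{thm_inv}
Let $G$ be a homogeneous group.
\begin{enumerate}
\item If $T\in\Psi^m_{\rho,\delta}$ is an isomorphism from $L^2_{s+m}$ onto $L^2_s$ for every $s$, then $T^{-1}\in\Psi^{-m}_{\rho,\delta}$.
\item Assume that $\rho=1$ or that $G$ is abelian. If $T\in\Psi^m_{\rho,\delta}$ satisfies $\|f\|_{s+m}\le C\|Tf\|_s$ for one $s$, then $T$ has a left inverse in $\Psi^{-m}_{\rho,\delta}$. In particular, if $T$ is an isomorphism for one $s$, then $T^{-1}\in\Psi^{-m}_{\rho,\delta}$.
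\item If $G$ is not abelian, there is a left-invariant operator $T\in\bigcap_{\rho<1}\Psi^0_{\rho,0}$ which is invertible on $L^2$ and whose inverse is unbounded on $L^2_2$.
\end{enumerate}
\end{theorem}

As the operators of order $0$ are bounded on $L^2_2$, parts (2) and (3) give Result (D).

\begin{corollary}
The algebra $\Psi^0_{\rho,\delta}$ contains the inverses of all its $L^2$-invertible elements if and only if $\rho=1$ or $G$ is abelian.
\end{corollary}

\subsection{Invertibility on the whole scale}

\begin{proof}[Proof of Theorem \ref{thm_inv}(1)]
We first show that $T$ is injective on $\cS'$. Let $Tu=0$. Put $p=\sum_{[\alpha]\le d}q_\alpha^2$ and $p_\eta(x)=p(\eta\cdot x)$ for $0<\eta\le1$. The span of these $q_\alpha$ is stable under the $X_i$, so $X^wp=O(p)$ for all $w$. As $u$ is tempered, we can choose $d$ and $s$ such that $u/p_\eta\in L^2_{s+m}$ for all $\eta$. By \eqref{poly},
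$$p_\eta^{-1}Tp_\eta=T+\sum_{\alpha\ne0}\eta^{[\alpha]}\,\frac{X^\alpha p}{p}(\eta\cdot x)\,\Delta^\alpha T.$$
The multipliers $(X^\alpha p/p)(\eta\cdot x)$ are bounded in $\Psi^0$. So for small $\eta$ this operator is an isomorphism from $L^2_{s+m}$ onto $L^2_s$. It annihilates $u/p_\eta$, and hence $u=0$.

The inverses of $T$ on the various Sobolev spaces are consistent and define $S\in\cO^{-m}$. We prove that $\Delta_q\partial^wS\in\cO^{-m-\rho[q]+\delta[w]}$ by induction on the triple $(|w|,-[w],[q])$, ordered lexicographically. This order is well founded, because there are finitely many words of each length.

If $w$ is not empty or $[q]>0$, then $\Delta_q\partial^w(TS)=0$. Expand this expression as in \eqref{terms}. By \eqref{L1}, \eqref{L2} and the triangular form of $(a_{ki})$, one term is $T\Delta_q\partial^wS$, and all the others have $(q_2,w_2)$ earlier in the order. Hence $T\Delta_q\partial^wS=R$ for some $R\in\cO^{-\rho[q]+\delta[w]}$. Since also $TSR=R$, injectivity on $\cS'$ gives $\Delta_q\partial^wS=SR$, which has the required order. Thus $S\in\cA^{-m}=\Psi^{-m}$.
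\end{proof}

\subsection{Invertibility for one index}

\begin{lemma}\label{lem_radius}
Assume that $\rho=1$ or that $G$ is abelian, and let $B\in\Psi^0_{\rho,\delta}$. Then the spectral radius $r(t)$ of $B$ on $L^2_t$ does not depend on $t$.
\end{lemma}
\begin{proof}
Interpolation, applied to the powers of $B$, gives
\begin{equation}\label{convex}
r\big((1-\theta)t_0+\theta t_1\big)\le r(t_0)^{1-\theta}r(t_1)^\theta\qquad(0<\theta<1).
\end{equation}
In particular $r$ is locally bounded. Let $\epsilon=(1-\delta)\upsilon_1$. By \eqref{resol}, the map $\iota f=(f,X_1f,\dots,X_nf)$ is an isomorphic embedding of $L^2_t$ into
$$\mathcal H=L^2_{t-\epsilon}\oplus L^2_{t-\upsilon_1}\oplus\dots\oplus L^2_{t-\upsilon_n}.$$
By \eqref{comm}, we have $\iota B=\tilde B\iota$, where
$$(\tilde Bf)_0=Bf_0,\qquad(\tilde Bf)_i=Bf_i+(\partial_iB)f_0+\sum_{\upsilon_k>\upsilon_i}(\Delta_{a_{ki}}B)f_k.$$
This operator is bounded on $\mathcal H$. Indeed, $\partial_iB$ has order $\delta\upsilon_i\le\upsilon_i-\epsilon$. The operator $\Delta_{a_{ki}}B$ has order $\upsilon_i-\upsilon_k$ if $\rho=1$, and it vanishes if $G$ is abelian.

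Moreover $\tilde B$ is triangular, with diagonal entries $B$. Therefore
$$r(t)\le\max\big(r(t-\epsilon),r(t-\upsilon_1),\dots,r(t-\upsilon_n)\big).$$
By iteration, $r$ is bounded on $[0,\infty)$ by its supremum on $[-\upsilon_n,0]$. The same argument for $B^*$ shows that $r$ is bounded on $(-\infty,0]$. Now fix $t$ and $t_0$, and let $\theta\to0$ in \eqref{convex} with $(1-\theta)t_0+\theta t_1=t$. We obtain $r(t)\le r(t_0)$, so $r$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_inv}(2)]
By \eqref{examples}, the operator $J_s=\sum_{\ell,j}4^{js}(\Gamma_j^\ell)^*\Gamma_j^\ell$ belongs to $\Psi^{2s}_{1,0}$, and $(J_sf,f)=\|f\|_s^2$. Put $t=s+m$ and $N=T^*J_sT$. By hypothesis, $(Nf,g)$ is an equivalent inner product on $L^2_t$, so $N$ is an isomorphism from $L^2_t$ onto $L^2_{-t}$.

The operator $V=J_{-t}N\in\Psi^0$ is self-adjoint and positive definite for this inner product, because
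$$(NVf,f)=\|Nf\|_{-t}^2\asymp\|f\|_t^2.$$
So for small $c>0$ the operator $I-cV$ has spectral radius less than $1$ on $L^2_t$. By Lemma \ref{lem_radius}, the same holds on every Sobolev space, and $V$ is invertible on all of them. By part (1), $V^{-1}\in\Psi^0$. Then $V^{-1}J_{-t}T^*J_s\in\Psi^{-m}$ is a left inverse of $T$.
\end{proof}

\subsection{A counterexample for $\rho<1$}
The idea is to build a shift which doubles the frequency. On a non-abelian group this can be done by right translations.

\begin{proof}[Proof of Theorem \ref{thm_inv}(3)]
Let $Y$ be a non-central basis vector of largest weight. Then the vectors $Z_i=[Y,X_i]$ are central. Among the $X_i$ with $Z_i\ne0$, let $X$ be one of least weight $\upsilon$. The vector $Z=[Y,X]$ has weight $\upsilon'>\upsilon$. The unitary operators $U_tf(x)=f(x\exp(-tY))$ satisfy
\begin{equation}\label{shear}
X_iU_t=U_t(X_i+tZ_i).
\end{equation}
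The operators $-iX$ and $-iZ$ generate the right translations by a closed subgroup isomorphic to $\bR^2$. They are thus commuting self-adjoint operators with joint spectrum $\bR^2$.

Fix $0\ne\chi\in C_c^\infty\big([-\eta,\eta]\times[1-\eta,1+\eta]\big)$ with $\eta$ small. Choose $\varphi\in\cS$ so that
$$Wf=\chi(-iX,-iZ)(f*\varphi)$$
satisfies $\|W\|=1$. The kernel of $W$ is an integral of right translates of $\varphi$ against a Schwartz function, so it belongs to $\cS$. It belongs to $\cS_0$ because $W=Z^NW_N$ for each $N$, with $W_N$ of the same form.

For $k,p\ge0$, let $v_k\in\cS_0$ be the kernel of $U_{2^{k\upsilon}}W$, and let $V_{k,p}f=f*(v_k)_{(2^p)}$. Then $\|V_{k,p}\|=1$. By \eqref{shear}, on the range of $V_{k,p}$ the joint spectrum of $(-iX,-iZ)$ lies in
$$2^{(k+p)\upsilon}[1-2\eta,1+2\eta]\ \times\ 2^{p\upsilon'}[1-\eta,1+\eta].$$
For small $\eta$ these rectangles are disjoint, so the ranges of the $V_{k,p}$ are mutually orthogonal.

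By \eqref{shear} and the minimality of $\upsilon$, we have $\|X^wV_{k,p}\|\le C_w2^{(k+p)[w]}$. By the location of the spectrum, $\|X^{-N}V_{k,p}\|\le C_N2^{-(k+p)N\upsilon}$. We use the first bound with \eqref{factor} when $j>k+p$. When $j\le k+p$ we use the second, with $\|A_jX^N\|\le C2^{jN\upsilon}$. This gives, for every dyadic family,
\begin{equation}\label{Vblock}
\|A_jV_{k,p}\|\le C_N2^{-N|j-k-p|}.
\end{equation}
In particular $V_{k,p}$ has norm $O(2^{s(k+p)})$ from $L^2$ to $L^2_s$, for every real $s$.

Given integers with $p_{l+1}>p_l+l$, set
$$B=\sum_{l\ge1}B_l,\qquad B_l=\sum_{k=0}^{l-1}V_{k+1,p_l}V_{k,p_l}^*.$$
By orthogonality, the series converges strongly and $\|B\|\le1$. The integers $k+p_l$ which occur are distinct, so \eqref{Vblock} and \eqref{blocks} give $B\in\cO^0$.

The kernel of $B_l$ is $(b_l)_{(2^{p_l})}$, where $b_l\in\cS_0$ does not depend on $p_l$. Hence the norm of $\Delta^\alpha B_l$ from $L^2_{s-\rho[\alpha]}$ to $L^2_s$ is at most $C_{l,\alpha,s}2^{-(1-\rho)[\alpha]p_l}$. Choose $p_l$ so large that this is at most $2^{-l}$ whenever $0<[\alpha]\le l$, $|s|\le l$ and $\rho\le1-1/l$. Then $B\in\Psi^0_{\rho,0}$ for every $\rho<1$.

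The operator $T=I-B/2$ is invertible on $L^2$, with $T^{-1}=\sum_d2^{-d}B^d$. By orthogonality, $V_{l,p_l}^*T^{-1}V_{0,p_l}$ is unitarily equivalent to $2^{-l}(W^*W)^{l+1}$, so its norm is $2^{-l}$. If $T^{-1}$ were bounded on $L^2_2$, this norm would be at most $C2^{-2(l+p_l)}2^{2p_l}=C4^{-l}$. This is false for large $l$.
\end{proof}

\begin{remark}
We have $T^{-1}-I=\sum_l\sum_{d=1}^l2^{-d}B_l^d$. If the $p_l$ grow fast enough, the estimate used for $\Delta^\alpha B$ therefore shows that $\Delta^\alpha T^{-1}$ maps $L^2$ to $L^2_{\rho[\alpha]}$ for all $\alpha$. So for $\rho<1$ the symbol estimates for one Sobolev index do not imply those for the others. The reduction to a single index recalled in \cite[Remark 13.15]{CR} thus fails for $\rho<1$ on non-abelian groups. It is not used in this paper.
\end{remark}

\section{Failure of the sharp G{\aa}rding inequality}\label{sec_garding}

For order $1$ and type $(1,0)$, the sharp G{\aa}rding inequality would say that $\sigma\ge0$ implies $\Rep(Op(\sigma)f,f)\ge-C\|f\|^2$. Let $\mathbb H$ be the three-dimensional Heisenberg group.

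\begin{theorem}\label{thm_garding}
On the stratified group $G=\mathbb H\times\bR$ there is $\sigma\in S^1_{1,0}$ such that every $\sigma(x,\pi)$ is non-negative and
$$\inf\big\{\Rep(Op(\sigma)f,f):f\in\cS,\ \|f\|=1\big\}=-\infty.$$
\end{theorem}

Let $t$ be the coordinate on $\bR$. The Plancherel measure is a multiple of $|\lambda|\,d\lambda\,d\tau$, carried by the representations $\pi_{\lambda,\tau}=\pi_\lambda\otimes e^{it\tau}$, $\lambda\ne0$. We realise the Schr\"odinger representations $\pi_\lambda$ on $L^2(\bR)$ so that $\pi_{\lambda,\tau}(\mu\cdot x)=\pi_{\mu^2\lambda,\mu\tau}(x)$. The positive sub-Laplacian of $G$ then has symbol $|\lambda|H+\tau^2$, where $Hh_k=(2k+1)h_k$ and the $h_k$ are the normalised Hermite functions. Put
$$\Lambda=(1+|\lambda|H+\tau^2)^{1/2},\qquad\sigma_0=(\sin t)^2\Lambda+\tau^2\Lambda^{-1}.$$
Then $\sigma_0\in S^1_{1,0}$ and $\sigma_0\ge0$.

On a subspace which mixes two distant Hermite levels, the compressions of $\Lambda$ and $\Lambda^{-1}$ have a large product. There $\sigma_0$ behaves like a large multiple of a harmonic oscillator. We use terms of lower order to confine the problem to such a subspace, and to turn the oscillator into a non-negative matrix symbol whose quantization is not non-negative. The existence of such matrix symbols was pointed out by H\"ormander \cite{Ho79}. The one below is a Jaynes--Cummings Hamiltonian.

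\begin{proof}[Proof of Theorem \ref{thm_garding}]
{\it Step 1: the matrix model.}
For $u,v\in\bR$ and $c\ge1$, let
$$L(u,v)=\begin{pmatrix}2&-2\sqrt2(u-iv)\\-2\sqrt2(u+iv)&2\end{pmatrix},\qquad\mathsf q_c(u,v)=c(u^2+v^2)I+L(u,v).$$
With $\varrho=(u^2+v^2)^{1/2}$, the lowest eigenvalue of $\mathsf q_c$ is $(c-1)\varrho^2+(\varrho-\sqrt2)^2$. It is positive if $c>1$.

Let $D=-i\,d/du$. On the span of $(h_1,0)$ and $(0,h_0)$, the operator $\mathsf q_c(u,D)$ has the matrix $\left(\begin{smallmatrix}3c+2&-4\\-4&c+2\end{smallmatrix}\right)$. Its determinant is $-1$ when $c=1$. Hence there are $\theta>1$, $\beta>0$ and a unit vector $g=(g_1,g_2)\in L^2(\bR;\bC^2)$ with $\widehat g\in C_c^\infty$ such that
\begin{equation}\label{neg}
(\mathsf q_{\theta^5}(u,D)g,g)=-\beta.
\end{equation}

{\it Step 2: two Hermite levels.}
For large $l$, let $\cE$ be the span of $h_l,h_{l+1},h_{l^2},h_{l^2+1}$, and put
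$$e_1=(h_l+h_{l^2})/\sqrt2,\qquad e_2=(h_{l+1}+h_{l^2+1})/\sqrt2.$$
Let $\Pi$ be the projection onto the span of $e_1,e_2$, and $\Pi'$ the projection onto its orthogonal complement in $\cE$. We let $L(u,v)$ act on the range of $\Pi$ in the basis $e_1,e_2$, and by $0$ on the kernel of $\Pi$. Set
$$a=(H^{1/2}e_1,e_1),\quad b=(H^{-1/2}e_1,e_1),\quad A=H^{1/2}/a,\quad B=H^{-1/2}/b.$$
Then $a\sim l/\sqrt2$ and $b\sim(8l)^{-1/2}$, so $\gamma_l:=\sqrt{ab}\to\infty$. The compressions $\Pi A\Pi$ and $\Pi B\Pi$ are diagonal in $e_1,e_2$. For large $l$ they lie between $\theta^{-1}\Pi$ and $\theta\Pi$.

There is $M=M_l$ such that
\begin{equation}\label{pos}
\theta^2(u^2A+v^2B)+L(u,v)+M\Pi'\ge0\quad\text{on $\cE$, for all }u,v.
\end{equation}
Indeed, for large $\varrho$ this holds with $M=0$, since $A$ and $B$ are positive definite on $\cE$ and $L$ is affine. On the remaining compact set, the compression of the left-hand side by $\Pi$ is at least $\mathsf q_\theta$. This is uniformly positive definite, so a large $M$ suffices.

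{\it Step 3: the perturbation.}
Take $\chi\in C_c^\infty((0,\infty)\times\bR)$ with $0\le\chi\le1$ and $\chi=1$ near $(1,0)$. We choose its support so small that, for large $\mu$,
\begin{equation}\label{sandwich}
\theta^{-1}H^{1/2}\le\Lambda/\mu\le\theta H^{1/2}\quad\text{whenever }(\lambda/\mu^2,\tau/\mu)\in\operatorname{supp}\chi.
\end{equation}
Let $\mu$ be a large power of $2$, and put $\omega=(\mu a/\gamma_l)^{1/2}$, $u=\omega\sin t$ and $v=\tau/\omega$. Then
$$\sigma_0=\gamma_l\Big(u^2\frac{\Lambda}{\mu a}+v^2\frac{\mu\Lambda^{-1}}{b}\Big).$$
We define
$$r_l=\gamma_l\theta^{-3}\chi(\lambda/\mu^2,\tau/\mu)\big(L(u,v)+M\Pi'\big).$$
Both $\sigma_0$ and $r_l$ preserve $\cE$, and $r_l$ vanishes on $\cE^\perp$. Since $\sigma_0\ge\chi\sigma_0$, the inequalities \eqref{sandwich} and \eqref{pos} give $\sigma_0+r_l\ge0$.

Next, $r_l=\mu^{1/2}(\sin t)s_1+\mu^{1/2}s_2+s_3$, with the $s_i$ evaluated at $(\lambda/\mu^2,\tau/\mu)$. Here the $s_i$ belong to $C_c^\infty((0,\infty)\times\bR;\operatorname{End}\cE)$ and do not depend on $\mu$.

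Any such function $s$ is the Fourier transform of an element of $\cS_0$. To see this, recall that a matrix coefficient of $\pi_\lambda$ between Hermite functions is a central character times a Gaussian times a polynomial in the rescaled horizontal variables. The inversion formula thus produces a Schwartz function. Its moments vanish because $s$ is divisible by every power of $\lambda$.

By \eqref{examples}, each seminorm of $r_l$ in $S^1_{1,0}$ is therefore $O(\mu^{-1/2})$ as $\mu\to\infty$, for fixed $l$.

{\it Step 4: test functions.}
Let $F(t)=\omega^{1/2}\big(g_1(\omega t)e_1+g_2(\omega t)e_2\big)$. Let $\zeta\ne0$ be a smooth function supported so close to $1$ that $\chi=1$ near $\operatorname{supp}\zeta\times\{0\}$. Define $f_l\in\cS$, with $\|f_l\|=1$, by requiring its Fourier transform in the $\mathbb H$-variable to be a constant multiple of the rank-one operator
$$\xi\longmapsto\zeta(\lambda/\mu^2)\,(\xi,h_0)\,F(t).$$
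Our symbols depend on $x$ only through $t$. So $(Op(\sigma_0+r_l)f_l,f_l)$ is an average over $\lambda'\in\operatorname{supp}\zeta$ of
\begin{equation}\label{form}
\big((\sigma_0+r_l)(t,\mu^2\lambda',-i\partial_t)F,\,F\big),
\end{equation}
where the Kohn--Nirenberg quantization on $\bR$ is used.

We pass to the variable $y=\omega t$ and let $\mu\to\infty$ with $l$ fixed. Then $\omega\sin(y/\omega)\to y$, with $|\omega\sin(y/\omega)|\le|y|$. On the support of $\widehat g$ we have $\tau/\mu=\omega v/\mu\to0$. Hence $\chi=1$ there for large $\mu$, and $\Lambda/\mu\to(\lambda'H)^{1/2}$ on $\cE$. Also $\Pi'F=0$. By dominated convergence, \eqref{form} tends, uniformly in $\lambda'$, to
$$\gamma_l\theta^{-3}\Big(\big[\theta^3\big(\lambda'^{1/2}y^2\,\Pi A\Pi+\lambda'^{-1/2}D^2\,\Pi B\Pi\big)+L(y,D)\big]g,\,g\Big).$$
Since $\lambda'^{\pm1/2}\le\theta$ and $\Pi A\Pi,\Pi B\Pi\le\theta\Pi$, this is at most $-\gamma_l\theta^{-3}\beta$ by \eqref{neg}.

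{\it Step 5: conclusion.}
For each large $l$ we now choose $\mu=\mu_l$ so large that three conditions hold. The first $l$ seminorms of $r_l$ in $S^1_{1,0}$ are at most $2^{-l}$. The $\lambda$-support of $\chi(\lambda/\mu_l^2,\tau/\mu_l)$ is disjoint from the previous ones. Finally,
$$\Rep(Op(\sigma_0+r_l)f_l,f_l)\le-\gamma_l\theta^{-3}\beta/2.$$
Then $\sigma=\sigma_0+\sum_lr_l$ belongs to $S^1_{1,0}$. It is non-negative, because at most one $r_l$ is non-zero for each $\lambda$. For the same reason $Op(\sigma)f_l=Op(\sigma_0+r_l)f_l$. Since $\gamma_l\to\infty$, the theorem follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Be} Beals, R., Characterization of pseudodifferential operators and applications, {\em Duke Math. J.} \textbf{44} (1977), 45--57.
\bibitem{BFF} Benedetto, L., Fermanian Kammerer, C. and Fischer, V., Quantization on groups and G{\aa}rding inequality, arXiv:2307.15352.
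\bibitem{CFR} Cardona, D., Federico, S. and Ruzhansky, M., Subelliptic sharp G{\aa}rding inequality on compact Lie groups, arXiv:2110.00838.
\bibitem{CR} Cardona, D. and Ruzhansky, M., Subelliptic pseudo-differential operators and Fourier integral operators on compact Lie groups, arXiv:2008.09651.
\bibitem{Ch} Ching, C.-H., Pseudo-differential operators with nonregular symbols, {\em J. Differential Equations} \textbf{11} (1972), 436--447.
\bibitem{ChG} Christ, M. and Geller, D., Singular integral characterizations of Hardy spaces on homogeneous groups, {\em Duke Math. J.} \textbf{51} (1984), 547--598.
\bibitem{CGGP} Christ, M., Geller, D., G{\l}owacki, P. and Polin, L., Pseudodifferential operators on groups with dilations, {\em Duke Math. J.} \textbf{68} (1992), 31--65.
\bibitem{CM} Coifman, R. and Meyer, Y., {\em Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque \textbf{57} (1978).
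\bibitem{CoG} Cor\'e, S. and Geller, D., H\"ormander type pseudodifferential calculus on homogeneous groups, arXiv:0802.3452.
\bibitem{Fi} Fischer, V., Intrinsic pseudo-differential calculi on any compact Lie group, {\em J. Funct. Anal.} \textbf{268} (2015), 3404--3477.
\bibitem{FR13} Fischer, V. and Ruzhansky, M., Lower bounds for operators on graded Lie groups, {\em C. R. Math. Acad. Sci. Paris} \textbf{351} (2013), 13--18.
\bibitem{FR14} Fischer, V. and Ruzhansky, M., A pseudo-differential calculus on graded nilpotent Lie groups, arXiv:1209.2621.
\bibitem{FR16} Fischer, V. and Ruzhansky, M., {\em Quantization on nilpotent Lie groups}, Progress in Mathematics \textbf{314}, Birkh\"auser, 2016.
\bibitem{FS} Folland, G. B. and Stein, E. M., {\em Hardy spaces on homogeneous groups}, Mathematical Notes \textbf{28}, Princeton University Press, 1982.
\bibitem{Gl07} G{\l}owacki, P., The Melin calculus for general homogeneous groups, {\em Ark. Mat.} \textbf{45} (2007), 31--48.
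\bibitem{Gl12} G{\l}owacki, P., Invertibility of convolution operators on homogeneous groups, {\em Rev. Mat. Iberoam.} \textbf{28} (2012), 141--156.
\bibitem{Ho71} H\"ormander, L., On the $L^2$ continuity of pseudo-differential operators, {\em Comm. Pure Appl. Math.} \textbf{24} (1971), 529--535.
\bibitem{Ho79} H\"ormander, L., The Weyl calculus of pseudo-differential operators, {\em Comm. Pure Appl. Math.} \textbf{32} (1979), 359--443.
\bibitem{Hu72} Hulanicki, A., On the spectrum of convolution operators on groups with polynomial growth, {\em Invent. Math.} \textbf{17} (1972), 135--142.
\bibitem{Hu84} Hulanicki, A., A functional calculus for Rockland operators on nilpotent Lie groups, {\em Studia Math.} \textbf{78} (1984), 253--266.
\bibitem{Ta} Taylor, M. E., {\em Noncommutative microlocal analysis. I}, Mem. Amer. Math. Soc. \textbf{52} (1984).
\bibitem{Ue} Ueberberg, J., Zur Spektralinvarianz von Algebren von Pseudodifferentialoperatoren in der $L^p$-Theorie, {\em Manuscripta Math.} \textbf{61} (1988), 459--475.
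\end{thebibliography}
\end{document}
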